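\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\rk}{\operatorname{rank}}
\DeclareMathOperator*{\avg}{avg}

\title{Large deviations of the variance of prime polynomials in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli showed, under the Generalized Riemann Hypothesis and a linear independence hypothesis, that Hooley's asymptotic for the variance of primes modulo $q$ fails only on a set of exponentially small density. This is the basis for his conjecture that the asymptotic holds down to $q=(\log\log x)^{1+o(1)}$. We prove an unconditional theorem of this type in $\F_p[t]$, for \emph{every} squarefree modulus $Q$ of fixed degree $N\geq 3$ and every large prime $p$. The degrees in which Hooley's asymptotic fails have density at most $\exp(-|Q|^{c})$, with $c=c(N)>0$, and at least $\exp(-3N|Q|)$. If $Q$ is irreducible and $N$ is prime, any $c<\frac12-\frac1{2N}$ is admissible. In place of linear independence we show that the Galois conjugates of a ratio of two zeros generate a group of large rank, using Stickelberger's Theorem and an uncertainty principle on the Galois group.
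\end{abstract}
\maketitle

\section{Introduction}

Consider the variance
$$V(x;q):=\sum_{\substack{a\bmod q\\ (a,q)=1}}\left|\psi(x;q,a)-\frac{\psi(x,\chi_0)}{\phi(q)}\right|^2.$$
Hooley \cite{Ho1} conjectured that $V(x;q)\sim x\log q$, and left open how small $q$ may be. On average over $q$ this follows from the Generalized Riemann Hypothesis (GRH) for moduli larger than $x^{\frac12+\epsilon}$ \cite{Ho2}. For individual moduli in the same range it follows from GRH and a strong form of the Hardy--Littlewood Conjecture \cite{FG}.

Fiorilli \cite{Fi} proposed the much wider range $q\geq(\log\log x)^{1+\delta}$. His evidence assumes GRH and the linear independence (LI) of the nonnegative ordinates of the zeros of Dirichlet $L$-functions. Under these hypotheses he proved, for small $\epsilon$ and large $q$, that the limiting logarithmic distribution of $V(x;q)/x$ satisfies
\begin{equation}\label{eq:fiorilli}
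\tfrac14\exp(-c_1\epsilon^2\phi(q))\leq \Prob\left[\left|\frac{V(x;q)}{x\log q}-1\right|>\epsilon\right]\leq 2\exp(-c_2\epsilon^2\phi(q)).
\end{equation}
The lower bound suggests that Hooley's asymptotic fails for very small $q$. This was later proved unconditionally by Fiorilli and Martin \cite{FM}; see also \cite{BF}. The conjectured range of validity rests on the upper bound, which requires the zeros to satisfy few relations. We know of no published bound of this kind, for integers or for polynomials, that does not assume such independence.

In this paper we prove one for polynomials. Let $p$ be an odd prime, let $Q\in\F_p[t]$ be monic and squarefree of degree $N\geq3$, and put $|Q|=p^N$. With $f$ running over the monic polynomials of degree $n$, write $\psi(n;Q,A)=\sum_{f\equiv A\bmod Q}\Lambda(f)$ and $\psi(n,\chi)=\sum_f\chi(f)\Lambda(f)$, and define
$$V(n;Q):=\sum_{\substack{A\bmod Q\\ (A,Q)=1}}\left|\psi(n;Q,A)-\frac{\psi(n,\chi_0)}{\phi(Q)}\right|^2.$$
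Here $p^n$ plays the role of $x$. Keating and Rudnick \cite{KR}, using a theorem of Katz \cite{Ka}, established the analogue
\begin{equation}\label{eq:KR}
V(n;Q)\sim (N-1)p^n\qquad(p\to\infty)
\end{equation}
of Hooley's asymptotic for each \emph{fixed} $n\geq N-1$. This corresponds to moduli of size a power of $x$. Fiorilli's question concerns unbounded $n$, that is, the size of the exceptional set
$$\mathcal E_\epsilon(Q):=\left\{n\geq1:\left|\frac{V(n;Q)}{(N-1)p^n}-1\right|>\epsilon\right\}.$$
Let $\ell$ be the least prime factor of $N$, and put
$$\kappa=\kappa(Q):=\begin{cases}\ell-1&\text{if $Q$ is irreducible,}\\ 1&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{thm:main}
Fix $N\geq3$, $0<\epsilon\leq\frac12$ and $\delta>0$. For every prime $p\geq p_0(N,\epsilon,\delta)$ and every monic squarefree $Q\in\F_p[t]$ of degree $N$, the lower and upper natural densities of $\mathcal E_\epsilon(Q)$ satisfy
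$$\exp(-3N\phi(Q))\leq \underline{\operatorname{dens}}\,\mathcal E_\epsilon(Q)\leq\overline{\operatorname{dens}}\,\mathcal E_\epsilon(Q)\leq\exp\big(-p^{\frac\kappa2-\delta}\big).$$
In particular, if $Q$ is irreducible, $N$ is prime and $p$ is large, then
$$\overline{\operatorname{dens}}\,\mathcal E_\epsilon(Q)\leq \exp\big(-|Q|^{\frac12-\frac1{2N}-\delta}\big).$$
\end{theorem}

Thus for every squarefree modulus, the double logarithm of the reciprocal density has order $\log|Q|$, as \eqref{eq:fiorilli} predicts. The upper bound can be summed over the at most $p^N$ moduli, which gives the following.

\begin{corollary}
Fix $N\geq3$, $\epsilon>0$ and $0<\delta<\frac12$, and let $p$ be large enough. For all $n$ outside a set of upper density at most $\exp(-p^{\frac12-\delta})$, the inequality
$$|V(n;Q)-(N-1)p^n|\leq\epsilon(N-1)p^n$$
holds simultaneously for all squarefree $Q$ of degree $N$.
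\end{corollary}

\begin{remark}
Theorem \ref{thm:main} falls short of a full analogue of \eqref{eq:fiorilli}. The power of $|Q|$ in our upper bound is at best about $\frac12$, where one expects $1$. We also prove nothing new about the integers. These limitations are discussed in the concluding remarks.
\end{remark}

\subsection{Relation between $V(n;Q)$ and a random variable}

Write $d=N-1$. In Definition \ref{def:H} we attach a random variable $H_Q$ to the zeros of the $L$-functions modulo $Q$. Unlike the model in \cite{Fi}, it retains all relations that the zeros satisfy, so no hypothesis is needed to compare it with the variance.

\begin{proposition}\label{prop:link}
The sequence $p^{-n}V(n;Q)$, $n\geq1$, has a limiting distribution, which is the distribution of $H_Q$.
\end{proposition}

Theorem \ref{thm:main} is then a consequence of the following estimate.

\begin{theorem}\label{thm:LD}
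Fix $N\geq3$, $0<\epsilon\leq\frac12$ and $\delta>0$. For all large enough $p$ and all monic squarefree $Q$ of degree $N$,
$$\exp(-3N\phi(Q))\leq\Prob[\,|H_Q-d|>\epsilon d\,]\leq\exp\big(-p^{\frac\kappa2-\delta}\big).$$
\end{theorem}

\subsection{A substitute for linear independence}

Let $X$ be the group of Dirichlet characters modulo $Q$. Let $X^*$ be the set of those that are primitive and odd, where odd means nontrivial on $\F_p^\times$. For $\chi\in X^*$, Weil's Theorem gives
\begin{equation}\label{eq:weil}
L(u,\chi):=\sum_{f\text{ monic}}\chi(f)u^{\deg f}=\prod_{j=1}^d(1-\alpha_j(\chi)u),\qquad|\alpha_j(\chi)|=\sqrt p.
\end{equation}
We call the numbers $\alpha_j(\chi)/\alpha_k(\chi)$, $j\neq k$, the \emph{ratios} of $\chi$. They govern the oscillations of the variance. For a nonzero algebraic number $\gamma$, let $\rk(\gamma)$ be the largest number of multiplicatively independent conjugates of $\gamma$ over $\Q$.

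\begin{theorem}\label{thm:rank}
Fix $N\geq3$ and $\delta>0$. For all but $o(\phi(Q))$ characters $\chi\in X^*$, every ratio $\gamma$ of $\chi$ satisfies
$$\rk(\gamma)\geq p^{\frac\kappa2-\delta}.$$
The estimate holds as $p\to\infty$, uniformly in $Q$.
\end{theorem}

The function field form of LI was introduced by Cha \cite{Ch}, following Rubinstein and Sarnak \cite{RS}. Kowalski \cite{Ko} proved that it holds for most members of certain families of curves, and Cha, Fiorilli and Jouve \cite{CFJ} treated families of elliptic curves. The closest work to ours is that of Perret-Gentil \cite{PG}, on the even characters modulo a power of $t$ over large fields of fixed characteristic. He proved independence for almost all sets of characters of logarithmic size. This gives a nearly logarithmic lower bound for the dimension of the torus generated by the zeros. He left the case of squarefree moduli for future work. Theorem \ref{thm:rank} gives a power of $|Q|$ in that case, for each individual modulus.

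\begin{remark}
Equidistribution of the zeros cannot by itself give Theorem \ref{thm:main}. Suppose that each $\alpha_j(\chi)/\sqrt p$ were moved to the nearest $p^C$-th root of unity, with $C$ a large integer. An equidistribution estimate with a fixed power saving would not be affected, but every multiple of $p^C$ would become exceptional.
\end{remark}

\subsection{Method of proof}

Fix a $p$-adic valuation $v$ of $\overline\Q$, let $\gamma$ be a ratio of $\chi$, and consider the function $s(\sigma)=v(\sigma\gamma)$ on a Galois group. The rank of $\gamma$ is at least the dimension of the span of the translates of $s$. This use of valuations is familiar from the study of angle ranks of abelian varieties \cite{LZ,DKZ}.

In our situation neither the Galois group nor the valuations of individual zeros are known. We use only one consequence of Stickelberger's Theorem: $s(\sigma)=0$ whenever the exponents of the conjugate character $\sigma\chi$ lie in a certain simplex. Bounds for Gauss sums show that this set of $\sigma$ correlates very little with the one-dimensional characters of the Galois group. An uncertainty principle then shows that a nonzero function vanishing on such a set has many independent translates.

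The function $s$ vanishes identically when $\gamma$ is a root of unity. We show that this is rare, using the repulsion between eigenvalues of unitary matrices. Finally, averaging over the Galois group turns a lower bound for the rank into a bound for a moment-generating function.

Throughout, $e(y)=e^{2\pi iy}$, $\T=\R/\Z$, $\overline\Q\subset\mathbb C$, and $\avg$ denotes the mean over a finite set or multiset. Implied constants may depend on $N$ and $\delta$.

\section{Link with random variables}

We use the following standard facts, for which see \cite[\S3]{KR}. For $\chi\neq\chi_0$, $L(u,\chi)$ is a polynomial of degree at most $d$. Its inverse zeros are algebraic integers of modulus $1$ or $\sqrt p$, and the sum of their $n$-th powers is $-\psi(n,\chi)$. We write $\alpha_j(\chi)$ for those of modulus $\sqrt p$, with multiplicity. We also have
\begin{equation}\label{eq:most}
|X^*|=\phi(Q)(1+O(1/p)).
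\end{equation}

\begin{definition}\label{def:H}
Consider the point $z=(\alpha_j(\chi)/\sqrt p)_{\chi\neq\chi_0,\,j}$ in a product of unit circles, and let $\Omega$ be the closure of the group that it generates. Let $Z=(Z_{\chi,j})$ be distributed according to the Haar probability measure of $\Omega$. We define
$$H_Q:=\frac1{\phi(Q)}\sum_{\chi\neq\chi_0}\Big|\sum_jZ_{\chi,j}\Big|^2.$$
\end{definition}

\begin{proof}[Proof of Proposition \ref{prop:link}]
By orthogonality,
\begin{equation}\label{eq:explicit}
\frac{V(n;Q)}{p^n}=\frac1{p^n\phi(Q)}\sum_{\chi\neq\chi_0}|\psi(n,\chi)|^2=\frac1{\phi(Q)}\sum_{\chi\neq\chi_0}\Big|\sum_jz_{\chi,j}^n\Big|^2+O(p^{-n/2}).
\end{equation}
The powers $z^n$ are equidistributed in $\Omega$ by the Kronecker--Weyl Theorem, and the result follows.
\end{proof}

For a ratio $\gamma=\alpha_j(\chi)/\alpha_k(\chi)$, put $Z_\gamma:=Z_{\chi,j}/Z_{\chi,k}$. This is the unique continuous character of $\Omega$ taking the value $\gamma$ at $z$, so it depends only on the number $\gamma$.

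\begin{lemma}\label{lem:iid}
If the ratios $\gamma_1,\dots,\gamma_r$ are multiplicatively independent, then $Z_{\gamma_1},\dots,Z_{\gamma_r}$ are independent and uniformly distributed on the unit circle.
\end{lemma}

\begin{proof}
For a nonzero $(b_i)\in\Z^r$, the character $\prod Z_{\gamma_i}^{b_i}$ takes the value $\prod\gamma_i^{b_i}\neq1$ at $z$. It is therefore nontrivial on $\Omega$ and has mean zero.
\end{proof}

We next describe the Galois action. Let $M\leq p^N$ be the exponent of $X$. Fix a finite Galois extension of $\Q$ containing the $M$-th roots of unity and all the $\alpha_j(\chi)$, and let $\Gamma$ be its Galois group. The action on roots of unity defines a surjective homomorphism
$$h:\Gamma\to(\Z/M\Z)^\times.$$
Applying $\sigma\in\Gamma$ to the coefficients of $L(u,\chi)$ gives $L(u,\chi^{h(\sigma)})$. The set $X^*$ is stable under $\chi\mapsto\chi^{h(\sigma)}$, and $\sigma$ maps the multiset of ratios of $\chi$ onto that of $\chi^{h(\sigma)}$. In particular, every conjugate of a ratio is a ratio and has modulus $1$.

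\section{Ratios which are roots of unity}

For $\chi\in X^*$, let $\Theta_\chi$ be the conjugacy class in $U(d)$ with eigenvalues $\alpha_j(\chi)/\sqrt p$. We need the equidistribution theorem behind \eqref{eq:KR}.

\begin{theorem}[Katz \cite{Ka}; see also {\cite[\S5]{KR}}]\label{thm:katz}
Fix $N$. Along any sequence of pairs $(p,Q)$ with $p\to\infty$ and $Q\in\F_p[t]$ squarefree of degree $N$, the classes $\Theta_\chi$, $\chi\in X^*$, become equidistributed with respect to the Haar measure of $U(N-1)$.
\end{theorem}

\begin{lemma}\label{lem:torsion}
The number of $\chi\in X^*$ having a ratio which is a root of unity is $o(\phi(Q))$ as $p\to\infty$, uniformly in $Q$.
\end{lemma}

\begin{proof}
It is enough to argue along an arbitrary sequence of pairs $(p,Q)$. Fix $0<\eta<\frac14$. The primitive $m$-th roots of unity become equidistributed as $m\to\infty$. Hence there is an $m_0$ such that for $m>m_0$, a proportion at least $\eta$ of them lie on the arc $I=\{e(y):|y|\leq\eta\}$.

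The matrices in $U(d)$ having two eigenvalues whose quotient is a root of unity of order at most $m_0$ form a closed set of measure zero. (Repeated eigenvalues are included here.) By Theorem \ref{thm:katz}, only $o(\phi(Q))$ characters have such a ratio.

Let $T$ be the set of $\chi\in X^*$ having a ratio $\gamma$ of finite order greater than $m_0$. It is a union of Galois orbits. Let $C_\eta\subset U(d)$ be the closed set of matrices having two eigenvalues with quotient in $I$. For $\chi\in T$ we have $\sigma\gamma\in I$, and so $\Theta_{\chi^{h(\sigma)}}\subset C_\eta$, for a proportion at least $\eta$ of the $\sigma\in\Gamma$. The character $\chi^{h(\sigma)}$ runs uniformly over the orbit of $\chi$. Summing over orbits gives
$$\eta|T|\leq\#\{\chi\in X^*:\Theta_\chi\subset C_\eta\}.$$
By Weyl's integration formula, the eigenangles have density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2$, so $C_\eta$ has measure $O(\eta^3)$. Theorem \ref{thm:katz} now gives $\limsup|T|/\phi(Q)\ll\eta^2$, and we let $\eta\to0$.
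\end{proof}

\section{The rank of a ratio of zeros}

Fix a valuation $v$ of $\overline\Q$ with $v(p)=1$, and identify its residue field with $\overline\F_p$. Let $\omega$ be the Teichm\"uller character, which sends an element of $\overline\F_p^\times$ to the root of unity of order prime to $p$ that reduces to it.

Factor $Q=\prod_iP_i$ into monic irreducibles. Put $N_i=\deg P_i$ and $m_i=p^{N_i}-1$, and choose a root $\theta_i\in\overline\F_p$ of $P_i$. Each $\chi\in X$ can be written uniquely as
$$\chi(f)=\prod_i\omega(f(\theta_i))^{-a_i},\qquad a_i\in\Z/m_i\Z,$$
for $f$ coprime to $Q$. We define a homomorphism $\x:X\to\T^N$ by
$$\x(\chi):=\left(\frac{a_ip^j}{m_i}\right)_{i,\ 0\leq j<N_i}.$$
The sum of its coordinates is
$$y(\chi):=\frac{\sum_ia_i}{p-1}\in\T.$$
The character $\chi$ is primitive exactly when no coordinate of $\x(\chi)$ vanishes. Its restriction to $\F_p^\times$ is $\omega^{-\sum a_i}$, so it is odd exactly when $y(\chi)\neq0$.

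Let $\Delta\subset\T^N$ be the image of the open simplex
$$\{(x_1,\dots,x_N)\in\R^N:x_1,\dots,x_N>0,\ x_1+\dots+x_N<1\}.$$

\begin{lemma}\label{lem:stick}
If $\x(\chi)\in\Delta$, then $\chi\in X^*$ and $v(\alpha_j(\chi))=0$ for all $j$.
\end{lemma}

\begin{proof}
The first assertion follows from the preceding remarks. For the second we compute
$$c(\chi):=\sum_{\substack{f\text{ monic}\\ \deg f=N-1}}\chi(f)=(-1)^d\prod_j\alpha_j(\chi).$$
For $f\in\mathcal A:=\F_p[t]/(Q)$, let $\lambda(f)$ be the coefficient of $t^{N-1}$ in its representative of degree less than $N$. Lagrange interpolation gives $\lambda(f)=\operatorname{Tr}_{\mathcal A/\F_p}(f/Q')$. Therefore
$$\sum_{f\in\mathcal A}\chi(f)e\Big(\frac{\lambda(f)}p\Big)=\chi(Q')\prod_i\tau_i,\qquad\tau_i:=\sum_{w\in\F_{p^{N_i}}^\times}\omega(w)^{-a_i}e\Big(\frac{\operatorname{Tr}w}p\Big).$$
On the other hand, the sum of $\chi(f)$ over $\lambda(f)=b$ equals $\chi(b)c(\chi)$ if $b\neq0$. It vanishes if $b=0$, because $\chi$ is odd. Hence
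$$c(\chi)\tau_0=\chi(Q')\prod_i\tau_i,\qquad\tau_0:=\sum_{b\in\F_p^\times}\chi(b)e(b/p).$$
Stickelberger's Theorem \cite[\S6.2]{Wa} states that
$$v(\tau_i)=\sum_{0\leq j<N_i}\Big\{\frac{a_ip^j}{m_i}\Big\},\qquad v(\tau_0)=\{y(\chi)\},$$
where $\{\cdot\}$ is the fractional part. If $\x(\chi)\in\Delta$, then $\sum_iv(\tau_i)$ lies in $(0,1)$ and is congruent to $y(\chi)$ modulo $1$, so it equals $v(\tau_0)$. Thus $v(c(\chi))=0$. Since each $\alpha_j(\chi)$ is an algebraic integer, each has valuation zero.
\end{proof}

The next lemma is our uncertainty principle. It reflects the fact that matrix coefficients form a Banach algebra (see \cite{Ey}), and we give a direct proof.

\begin{lemma}\label{lem:UP}
Let $s$ be a real function on a finite group $\Gamma$, and suppose that its translates $\sigma\mapsto s(\sigma\tau)$, $\tau\in\Gamma$, span a space of dimension $r$. Then
$$\sum_\xi\Big|\avg_{\sigma\in\Gamma}s(\sigma)^2\xi(\sigma)\Big|\leq r\avg_{\sigma\in\Gamma}s(\sigma)^2,$$
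where $\xi$ runs over the one-dimensional characters of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the complex span of the translates, with inner product $\langle u,u'\rangle=\avg u\overline{u'}$. Right translation is a unitary representation $\rho$ of $\Gamma$ on $\mathcal S$. Let $w\in\mathcal S$ represent evaluation at the identity, so that $s(\sigma)=\langle\rho(\sigma)s,w\rangle$.

For every orthonormal basis $(u_i)$ of $\mathcal S$ we have $\|w\|^2=\sum_i|u_i(1)|^2$. Applying this to the bases $(\rho(\sigma)u_i)$ and averaging over $\sigma$, we find that $\|w\|^2=r$.

Now $s(\sigma)^2=\langle(\rho\otimes\rho)(\sigma)(s\otimes s),w\otimes w\rangle$. The operators $\Pi_\xi=\avg_\sigma\xi(\sigma)(\rho\otimes\rho)(\sigma)$ are orthogonal projections with mutually orthogonal ranges. By the Cauchy--Schwarz inequality, the sum in the lemma is
$$\sum_\xi|\langle\Pi_\xi(s\otimes s),\Pi_\xi(w\otimes w)\rangle|\leq\|s\otimes s\|\,\|w\otimes w\|=r\|s\|^2.\qedhere$$
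\end{proof}

We will test $s^2$ against a weight supported on $\Delta$. Frequencies proportional to $\one=(1,\dots,1)$ give exponential sums only to the modulus $p-1$, which is too small for our purpose when $\kappa>1$. We therefore choose the weight so that these frequencies can be handled by positivity. For $\nu\in\Z^N$, write
$$\bar\nu=\frac{\nu_1+\dots+\nu_N}N,\qquad\nu'=\nu-\bar\nu\one.$$
Note that $|\nu'|\gg1$ unless $\nu\in\Z\one$.

\begin{lemma}\label{lem:weight}
There is a function $W:\T^N\to\R$, vanishing outside $\Delta$, of the form
$$W(\x)=G(x_1+\dots+x_N)+\sum_{\nu\in\Z^N\setminus\Z\one}c_\nu e(\nu\cdot\x),$$
where
\begin{enumerate}
\item[(a)] $G:\T\to[0,1]$ satisfies $G(y)+G(-y)\geq1$ for $\frac1p\leq y\leq1-\frac1p$;
\item[(b)] $\sum_{\nu\notin\Z\one}|c_\nu||\nu'|^N\ll\log p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:\R\to[0,1]$ be the continuous function which vanishes outside $(\frac14,1)$, equals $1$ on $[\frac12,1-\frac1p]$, and is linear on the two remaining intervals. Integration by parts gives
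\begin{equation}\label{eq:ghat}
\widehat g(\xi)\ll\min(1,|\xi|^{-1},p|\xi|^{-2}).
\end{equation}
Let $U\subset\R^N$ be the hyperplane orthogonal to $\one$. Write points of $\R^N$ as $\frac yN\one+u$ with $u\in U$, and normalize the measure on $U$ so that Lebesgue measure is $dy\,du$. Fix a smooth real function $b$ on $U$, depending only on $N$, with integral $1$ and support in $\max_l|u_l|<\frac1{4N}$. Then $g(y)b(u)$ vanishes outside the open simplex. Let $W$ be its periodization.

The Fourier coefficients of $W$ are $c_\nu=\widehat g(\bar\nu)\widehat b(\nu')$. The vector $\nu'$ runs over a fixed lattice in $U$, on which $\widehat b$ decays faster than any power. For given $\nu'$, the number $\bar\nu$ runs over a coset of $\Z$, on which $\sum|\widehat g(\bar\nu)|\ll\log p$ by \eqref{eq:ghat}. This proves (b), and shows that the Fourier series of the continuous function $W$ converges absolutely.

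The terms $\nu=k\one$ contribute $\sum_k\widehat g(k)e(k(x_1+\dots+x_N))=G(x_1+\dots+x_N)$, where $G$ is the periodization of $g$. If $\frac1p\leq y\leq1-\frac1p$, then $y$ or $1-y$ lies in $[\frac12,1-\frac1p]$, which gives (a).
\end{proof}

For an element $\vartheta\in\Q/\Z$ of order $m$, put $\beta(\vartheta)=\sqrt m/\phi(m)$, and define
$$B(\chi):=\sum_{\nu\notin\Z\one}|c_\nu|\,\beta(\nu\cdot\x(\chi)).$$

\begin{lemma}\label{lem:rank}
Let $\chi\in X^*$, and let $\gamma$ be a ratio of $\chi$ which is not a root of unity. Then
$$\rk(\gamma)\,B(\chi)\geq\tfrac12.$$
\end{lemma}

\begin{proof}
Put $s(\sigma)=v(\sigma\gamma)$ for $\sigma\in\Gamma$, and $\|s\|^2=\avg_\sigma s(\sigma)^2$. Since $\alpha_j\overline{\alpha_j}=p$, the number $\gamma$ is a unit at every prime not above $p$. If $s$ were identically zero, then $\gamma$ would be an algebraic integer with all conjugates of modulus $1$, and hence a root of unity by Kronecker's Theorem. Therefore $\|s\|>0$.

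Let $r$ be the dimension of the span of the translates $s(\sigma\tau)=v(\sigma(\tau\gamma))$. A multiplicative relation between conjugates $\tau\gamma$ gives a linear relation between the corresponding translates. Hence $r\leq\rk(\gamma)$.

If $h(\sigma)\x(\chi)=\x(\chi^{h(\sigma)})$ lies in $\Delta$, then $s(\sigma)=0$ by Lemma \ref{lem:stick}, because $\sigma\gamma$ is a ratio of $\chi^{h(\sigma)}$. Otherwise $W(h(\sigma)\x(\chi))=0$. So $s(\sigma)^2W(h(\sigma)\x(\chi))=0$ for every $\sigma$, and Lemma \ref{lem:weight} gives
\begin{equation}\label{eq:identity}
\avg_\sigma s(\sigma)^2G\big(h(\sigma)y(\chi)\big)=-\sum_{\nu\notin\Z\one}c_\nu\avg_\sigma s(\sigma)^2e\big(h(\sigma)\,\nu\cdot\x(\chi)\big).
\end{equation}

We first bound the left side from below. Let $\iota\in\Gamma$ be complex conjugation. As $|\sigma\gamma|=1$, we have $s(\iota\sigma)=-s(\sigma)$. Also $h(\iota\sigma)=-h(\sigma)$. The left side is therefore unchanged when $G(y)$ is replaced by $G(-y)$. Since $\chi^{h(\sigma)}$ is odd, $h(\sigma)y(\chi)$ is a nonzero multiple of $\frac1{p-1}$ in $\T$. By Lemma \ref{lem:weight}(a), the left side of \eqref{eq:identity} is at least $\frac12\|s\|^2$.

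For the right side, write $\nu\cdot\x(\chi)=a/m$ in lowest terms, so that $m\mid M$. For $(h,m)=1$ we have
$$e\Big(\frac{ah}m\Big)=\frac1{\phi(m)}\sum_{\xi\bmod m}\tau(\overline\xi)\xi(a)\xi(h),$$
and the Gauss sums satisfy $|\tau(\overline\xi)|\leq\sqrt m$ for all $\xi$, primitive or not. The maps $\sigma\mapsto\xi(h(\sigma))$ are distinct one-dimensional characters of $\Gamma$. Lemma \ref{lem:UP} therefore gives
$$\Big|\avg_\sigma s(\sigma)^2e\Big(\frac{ah(\sigma)}m\Big)\Big|\leq\frac{\sqrt m}{\phi(m)}\,r\|s\|^2.$$
Summing over $\nu$, we obtain $\frac12\|s\|^2\leq rB(\chi)\|s\|^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:average}
For every $\delta>0$,
$$\avg_{\chi\in X}B(\chi)\ll p^{-\frac\kappa2+\delta}.$$
\end{lemma}

\begin{proof}
Fix $\nu\notin\Z\one$. The image of the homomorphism $\chi\mapsto\nu\cdot\x(\chi)$ is cyclic of some order $R\mid M$, and it has $\phi(m)$ elements of order $m$ for each $m\mid R$. By the divisor bound,
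\begin{equation}\label{eq:beta}
\avg_{\chi\in X}\beta(\nu\cdot\x(\chi))=\frac1R\sum_{m\mid R}\sqrt m\ll p^{\delta/2}R^{-1/2}.
\end{equation}
We claim that
\begin{equation}\label{eq:R}
R\gg p^\kappa|\nu'|^{-N}.
\end{equation}
Index the coordinates of $\nu$ as $\nu_{i,j}$, like those of $\x(\chi)$, and put $F_i(T)=\sum_{0\leq j<N_i}\nu_{i,j}T^j$. Then $\nu\cdot\x(\chi)=\sum_ia_iF_i(p)/m_i$, and so
\begin{equation}\label{eq:div}
m_i\mid RF_i(p)\qquad\text{for every }i.
\end{equation}

Suppose first that for some $i$ the $\nu_{i,j}$, $0\leq j<N_i$, are not all equal. Then $F_i$ is not a multiple of $1+T+\dots+T^{N_i-1}$. Hence there is a divisor $k>1$ of $N_i$ such that the cyclotomic polynomial $\Phi_k$ does not divide $F_i$. The resultant
$$D=\prod_{\Phi_k(\zeta)=0}F_i(\zeta)$$
is a nonzero integer in the ideal $(\Phi_k,F_i)$ of $\Z[T]$. Since $F_i(\zeta)=\sum_j(\nu_{i,j}-\bar\nu)\zeta^j$, we have $|D|\ll|\nu'|^N$. As $\Phi_k(p)\mid m_i$, it follows from \eqref{eq:div} that $\Phi_k(p)\mid RD$. Thus
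$$R\geq\frac{(p-1)^{\phi(k)}}{|D|}.$$
Here $\phi(k)\geq1$, and if $Q$ is irreducible then $k\mid N$ and $\phi(k)\geq\ell-1$. This proves \eqref{eq:R} in the first case.

In the remaining case $\nu_{i,j}=b_i$ is independent of $j$. Since $\nu\notin\Z\one$, there are $i,i'$ with $b_i\neq b_{i'}$, so $Q$ is reducible and $\kappa=1$. Now \eqref{eq:div} says that $p-1\mid Rb_i$ for every $i$. Hence $R\geq(p-1)/|b_i-b_{i'}|\gg p/|\nu'|$, and \eqref{eq:R} holds again.

Combining \eqref{eq:beta}, \eqref{eq:R} and Lemma \ref{lem:weight}(b), we conclude that
$$\avg_{\chi\in X}B(\chi)\ll p^{-\frac\kappa2+\frac\delta2}\sum_{\nu\notin\Z\one}|c_\nu||\nu'|^{N/2}\ll p^{-\frac\kappa2+\frac\delta2}\log p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Apply Lemma \ref{lem:average} with $\delta/2$. By Markov's inequality, all but $O(p^{-\delta/2}\phi(Q))$ characters satisfy $B(\chi)\leq\frac12p^{-\frac\kappa2+\delta}$. By Lemma \ref{lem:torsion}, all but $o(\phi(Q))$ characters in $X^*$ have no ratio which is a root of unity. For the characters with both properties, Lemma \ref{lem:rank} gives the result.
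\end{proof}

\section{Large deviations of $H_Q$}

For a ratio $\gamma$, define
$$Y_\gamma:=\avg_{\sigma\in\Gamma}\Re(Z_{\sigma\gamma}).$$
The terms of this average need not be independent. However, the Galois action writes $Y_\gamma$ as an average of means of independent variables. We can then use convexity, as Hoeffding \cite{Hoe} did for $U$-statistics.

\begin{lemma}\label{lem:mgf}
If $\rk(\gamma)=r\geq1$, then $\E[e^{\lambda Y_\gamma}]\leq\exp(\lambda^2/(4r))$ for all real $\lambda$.
\end{lemma}

\begin{proof}
Choose multiplicatively independent conjugates $\gamma_1,\dots,\gamma_r$ of $\gamma$. Since $Y_{\gamma_i}=Y_\gamma$ for each $i$,
$$Y_\gamma=\avg_{\sigma\in\Gamma}\frac1r\sum_{i=1}^r\Re(Z_{\sigma\gamma_i}).$$
For each $\sigma$, the ratios $\sigma\gamma_1,\dots,\sigma\gamma_r$ are also multiplicatively independent. Jensen's inequality and Lemma \ref{lem:iid} give
$$\E[e^{\lambda Y_\gamma}]\leq\avg_{\sigma\in\Gamma}\E\Big[\exp\Big(\frac\lambda r\sum_{i=1}^r\Re(Z_{\sigma\gamma_i})\Big)\Big]=I_0(\lambda/r)^r,$$
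where
$$I_0(a)=\int_0^1e^{a\cos2\pi y}\,dy=\sum_{k\geq0}\frac{(a/2)^{2k}}{k!^2}\leq e^{a^2/4}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LD}, upper bound]
We may assume that $\delta<\frac12$. Put $r_0=p^{\frac\kappa2-\frac\delta2}$, and let $\mathcal G$ be the set of $\chi\in X^*$ all of whose ratios have rank at least $r_0$. By Theorem \ref{thm:rank} and \eqref{eq:most}, $|\mathcal G|=(1+o(1))\phi(Q)$.

Let $\mathcal R$ be the multiset of the $d(d-1)|\mathcal G|$ ratios of the characters in $\mathcal G$. Conjugate numbers have the same rank, so $\mathcal G$ and $\mathcal R$ are stable under $\Gamma$. Consequently
$$S:=\avg_{\gamma\in\mathcal R}\Re(Z_\gamma)=\avg_{\gamma\in\mathcal R}Y_\gamma.$$
By Jensen's inequality and Lemma \ref{lem:mgf}, $\E[e^{\lambda S}]\leq\exp(\lambda^2/(4r_0))$. Markov's inequality with $\lambda=\pm2r_0a$ then gives, for $a>0$,
\begin{equation}\label{eq:tail}
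\Prob[\,|S|>a\,]\leq2\exp(-r_0a^2).
\end{equation}

Expanding the square, we have
$$\avg_{\chi\in\mathcal G}\Big|\sum_jZ_{\chi,j}\Big|^2=d+d(d-1)S.$$
Every term $|\sum_jZ_{\chi,j}|^2$ in the definition of $H_Q$ lies in $[0,d^2]$. Hence, at every point of $\Omega$,
$$|H_Q-d-d(d-1)S|\leq d^2\Big(1-\frac{|\mathcal G|}{\phi(Q)}\Big)\leq\frac{\epsilon d}2$$
once $p$ is large. It follows from \eqref{eq:tail} that
$$\Prob[\,|H_Q-d|>\epsilon d\,]\leq2\exp\Big(-\frac{\epsilon^2r_0}{4(d-1)^2}\Big)\leq\exp\big(-p^{\frac\kappa2-\delta}\big)$$
for $p$ large in terms of $N$, $\epsilon$ and $\delta$.
\end{proof}

The lower bound is a standard application of the box principle.

\begin{proof}[Proof of Theorem \ref{thm:LD}, lower bound]
The group $\Omega$ lies in a product of at most $d\phi(Q)$ circles. Cut each circle into $16$ equal arcs. One of the resulting boxes meets $\Omega$ in a set of Haar measure at least $16^{-d\phi(Q)}\geq\exp(-3N\phi(Q))$. Translating this set by the inverse of one of its points, we obtain an event of the same probability on which $|\arg Z_{\chi,j}|\leq\pi/8$ for all $\chi$ and $j$. On this event, by \eqref{eq:most} and since $d\geq2$,
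$$H_Q\geq\frac{|X^*|}{\phi(Q)}d^2\cos^2\frac\pi8>\frac85d$$
for large $p$. As $\epsilon\leq\frac12$, this implies $|H_Q-d|>\epsilon d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:link} and the Portmanteau Theorem, the lower density of $\mathcal E_\epsilon(Q)$ is at least $\Prob[\,|H_Q-d|>\epsilon d\,]$, and its upper density is at most $\Prob[\,|H_Q-d|\geq\epsilon d\,]$. Apply Theorem \ref{thm:LD} with $\epsilon$ to the first probability and with $\epsilon/2$ to the second. If $Q$ is irreducible and $N$ is prime, then $p^{\kappa/2}=|Q|^{\frac12-\frac1{2N}}$.
\end{proof}

\section{Concluding remarks}

Like \eqref{eq:fiorilli}, Theorem \ref{thm:main} is a statement about densities, and it does not locate the first exceptional degree $n\geq N$. In one direction the box principle is enough. Applied to the powers of $z^N$ and inserted in \eqref{eq:explicit}, it produces an exceptional $n$ with $N\leq n\leq N\,16^{d\phi(Q)}$. With $x=p^n$, this says that Hooley's asymptotic fails at some $x$ with $\log\log x\ll|Q|$.

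In the other direction, the heuristic of \cite{Fi} is that the first exception is about as large as the reciprocal of the density. For irreducible $Q$ of prime degree $N$, Theorem \ref{thm:main} then suggests that \eqref{eq:KR} holds throughout the range
$$(\log\log x)^{\frac{2N}{N-1}+\delta}\leq|Q|\leq x.$$
We do not prove this pointwise statement.

\begin{remark}
The factor $\frac12$ in our exponent arises in Lemma \ref{lem:rank}, where we work with $s^2$ and can save only the square root of the modulus in a Gauss sum. For reducible $Q$ there is a further loss, because we use the conjugates of one character at a time. If $Q$ splits into linear factors, then a ratio has only $O(p)$ conjugates. To reach the expected exponent in that case, one would have to compare different Galois orbits.
\end{remark}

\begin{remark}
Our argument depends on the zeros being algebraic numbers which are permuted by a Galois group. We know of no counterpart to this for the classical Dirichlet $L$-functions, and the upper bound in \eqref{eq:fiorilli} remains conditional.
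\end{remark}

\end{document}
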